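\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[hidelinks]{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\tO}{\widetilde O}
\newcommand{\dF}{d_{\mathrm F}}
\newcommand{\ddF}{\tilde d_{\mathrm F}}
\newcommand{\Build}{\mathsf{Build}}
\newcommand{\Query}{\mathsf{Query}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist{itemsep=2pt,topsep=4pt,parsep=0pt}

\title{A Short Proof of Constant Approximation\\ of Fr\'echet Distance in Near-Linear Time}
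\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a recent theorem of Huang, Wang, and Zhang: for
every fixed $\eps>0$, the Fr\'echet distance of two polygonal curves with
at most $n$ vertices in fixed dimension can be approximated
deterministically within a constant factor in $O(n^{1+\eps})$ time. One
argument covers the continuous and the discrete distance, and our bound on
the factor has the same doubly exponential form as theirs.

The algorithm is a single recursion for approximate pattern matching. It
encodes all occurrences of one curve in another by a sparse directed graph.
Curve simplification confines each occurrence to a window, and supplies
pieces whose graphs can be computed in advance and substituted for pieces
of the pattern.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The \emph{Fr\'echet distance} compares two curves while respecting the
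order of their points. Let $P$ and $Q$ be polygonal curves in $\R^d$ with
$n$ and $m\le n$ vertices. Two points traverse $P$ and $Q$ continuously
from start to end, and neither may move backwards. The Fr\'echet distance
$\dF(P,Q)$ is the least $r$ for which they can stay within Euclidean
distance $r$ throughout. In the \emph{discrete Fr\'echet distance}
$\ddF(P,Q)$, the points occupy vertices only, and in each step one or both
of them jump to the next vertex.

Both distances can be computed in $\tO(nm)$ time~\cite{AG95,EM94}. Under
the Orthogonal Vectors Hypothesis, strongly subquadratic time is
impossible~\cite{Bri14}, even for a fixed approximation factor
below~$3$~\cite{BOS19}. Cheng, Huang, and Zhang~\cite{CHZ25} were the first
to reach a constant factor in strongly subquadratic time. Their factor and
exponent were improved by Liu and Wang~\cite{LW26} and by van der Horst and
Ophelders~\cite{HO26}, who obtain $3+\eta$ in $\tO(nm^{2/3})$ time for every
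fixed $\eta>0$. Blank~\cite{Bla26} obtains $3+\eta$ in $\tO(n+m^2)$ time.

Huang, Wang, and Zhang~\cite{HWZ26} then reached $O(n^{1+\eps})$ time,
taking inspiration from the analogous result for edit
distance~\cite{AN20}. To our knowledge, theirs is the only previous proof
of this bound. It nests two recursions, propagates labels between all four
sides of a rectangle in the free-space diagram, and maintains witness
matchings and persistent label profiles. Katz~\cite{Kat26} independently
found a simple recursion for the discrete distance, whose running time is
$\tO(n^{3/2+\gamma})$ for any fixed $\gamma>0$. This leaves a natural
question.
\begin{quote}
\emph{Does one simple recursion suffice for near-linear time, for both
distances?}
\end{quote}

\paragraph{Our results.}
We show that it does, by giving a new proof of the main theorem
of~\cite{HWZ26}.

\begin{theorem}[Main result]
\label{thm:main}
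Fix $d\ge1$ and $\eps>0$, and put $c=\lceil5/\eps\rceil$ and
$f(1/\eps)=2\cdot10^{(c+1)^c}$. Given nonempty polygonal curves $P,Q$ in
$\R^d$ with $n$ and $m\le n$ vertices, a deterministic algorithm finds in
$O(n^{1+\eps})$ time a number $\widehat D$ with
\[
 \dF(P,Q)\le\widehat D\le f(1/\eps)\,\dF(P,Q).
\]
The statement also holds with $\ddF$ in place of $\dF$.
\end{theorem}

For $\eps\le1$, the factor is $\exp(\exp(O(\eps^{-1}\log(2/\eps))))$, as
in~\cite{HWZ26}. A matching can also be reported
(Corollary~\ref{cor:matching}). Apart from elementary properties of the
distance, the only result we use without proof is the classical linear-time
comparison of a curve with a single edge. Three changes make the proof
short.
\begin{enumerate}
\item \emph{We only match whole patterns.} We divide the host curve into
overlapping windows, so that every relevant path crosses some window from
bottom to top. No path enters or leaves through a side. Hence no matching
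is needed to translate boundary positions between curves, and the recursion
stores no witnesses.
\item \emph{There is one recursion.} An index of level $\ell$ consists of
indexes of levels $\ell-1$ and $\ell-c$ and some of their answers. One
recurrence bounds its query time.
\item \emph{Answers are ordinary graphs.} We sample the edges implicitly.
Only $O(1)$ samples of an edge are near any given point, so the continuous
case needs no profiles, and the discrete case needs no separate proof.
\end{enumerate}

\paragraph{Earlier ideas that we use.}
Replacing a piece of one curve by a nearby subcurve of the other, in order
to reuse precomputed reachability, goes back to~\cite{CHZ25}; see
also~\cite{LW26}. The left-to-right search for such subcurves appears
in~\cite{HO26}, and in recursive form in~\cite{HWZ26,Kat26}. Our scan over
fixed pieces is closest to that of~\cite{Kat26}. From~\cite{HWZ26} we take
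the terms \emph{donor} and \emph{fringe}, the division of a subcurve into
stored blocks and recursively treated fringes, the compression of
approximate reachability by extremal entrances, and the initial estimate in
Appendix~\ref{sec:seed}. Exact forms of the compression are
older~\cite{AG95,BKS15,BKN19}, as are sparse graphs that preserve planar
reachability~\cite{Sub93}. The simplification is that of Agarwal,
Har-Peled, Mustafa, and Wang~\cite{AHMW05}, and simplification is used to
shorten one side of a comparison in~\cite{CHZ25,Bla26,LW26,Kat26}.
Overlapping windows are a standard device in string matching, and
approximating $\dF$ by sampling is also standard~\cite{EM94}. Our
contribution is the way these ideas are combined.

\section{Preliminaries}
\label{sec:prelim}

We write $D$ for either $\dF$ or $\ddF$ and work on a real RAM with square
roots. The \emph{size} $|X|$ of a curve is its number of edges. A single
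point counts as an edge of length zero, so $|X|\ge1$; repeating a vertex
changes neither distance. We parameterize $X$ affinely on each edge, with
its vertices at $0,1,\ldots,|X|$. A \emph{position} is a real number in
$[0,|X|]$ in the continuous case and an integer in this range in the
discrete case. The subcurve between positions $a\le b$ is $X[a,b]$.

\paragraph{Matchings.}
A \emph{cell} is a square $[i,i+1]\times[j,j+1]$ with integers $i,j$. A
\emph{matching} of $X[a,b]$ and $Y$ is a sequence of pairs of positions
from $(a,0)$ to $(b,|Y|)$, nondecreasing in both coordinates, in which
consecutive pairs lie in a common cell. Its \emph{cost} is the maximum of
$\|X(x)-Y(y)\|$ over its pairs $(x,y)$. The least cost is $D(X[a,b],Y)$.
For $\ddF$, this is the definition. For $\dF$, it holds because
$\|X(x)-Y(y)\|$ is convex on each cell: a matching can be drawn as a
monotone polygonal path of the same cost, and a monotone path yields a
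matching by recording where it enters and leaves cells. In particular, some
optimal matching has an integer coordinate in every pair.

We use the following standard facts for both distances.
\begin{enumerate}[label=(F\arabic*)]
\item $D$ is symmetric and satisfies the triangle inequality.
\item Let $Y$ be cut into consecutive subcurves $Y_1,\ldots,Y_t$ that share
their endpoints. Then $D(X[a,b],Y)\le\rho$ if and only if there are
positions $a=a_0\le\cdots\le a_t=b$ with $D(X[a_{j-1},a_j],Y_j)\le\rho$ for
all $j$. Thus, if two curves are within distance $\rho$, every subcurve of
one is within $\rho$ of a subcurve of the other.
\item The distance of two single edges is the larger of the two distances
between corresponding endpoints.
\item If $|Y|=1$, one can decide whether $D(X,Y)\le\rho$, and if so find a
matching of cost at most $\rho$, in $O(|X|)$ time~\cite{AG95,EM94}.
\end{enumerate}

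\paragraph{Occurrences and samples.}
A \emph{$\rho$-occurrence} of a \emph{pattern} $Y$ in a \emph{host} $X$ is
an interval $[a,b]$, with positions $a\le b$, such that
$D(X[a,b],Y)\le\rho$.

Until Section~\ref{sec:main}, we fix a threshold $r>0$. All radii will be
at least $r$ and at most a constant multiple of $r$. Fix an unbounded set
$Z\subset[0,\infty)$ that contains $0$ and whose consecutive elements
differ by between $r/2$ and $r$, for example the multiples of $r$. The
\emph{samples} of a curve are its integer positions and, in the continuous
case, the positions on each edge of positive length whose distance from the
first vertex of that edge belongs to $Z$. We never list all samples. They
have two useful properties.
\begin{enumerate}[label=(S\arabic*)]
\item Let $\bar a$ be the last sample at or before the position $a$. The
map $a\mapsto\bar a$ is nondecreasing, fixes the integers, and satisfies
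$\|X(a)-X(\bar a)\|\le r$.
\item A ball of radius $O(r)$ contains $O(1)$ samples of each edge.
\end{enumerate}
A subcurve between two vertices has the same samples as that part of the
whole curve. Throughout, $\tO$ hides powers of $\log n$, and hidden
constants may depend on $\eps$ and $d$.

\section{Algorithm overview}
\label{sec:overview}

We preprocess a host $X$ so that, given a pattern $Y$, we can return a graph
of size $\tO(|X|)$ that approximately encodes all occurrences of $Y$.
Graphs of consecutive patterns can be concatenated with no loss in accuracy.
Level $\ell$ handles patterns of size at most $\mu=k^\ell$, where $k$ is a
small power of $n$.

Every occurrence lies in a window $W$ of $X$ that is close to a curve $S$
of size $O(\mu)$, its \emph{sketch}. During preprocessing, we cut $S$ into
$O(k^c)$ blocks and store the graph of each block in $W$. A query treats
each window in three steps.
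\begin{enumerate}
\item Cut $Y$ into $k$ chunks, and find for each chunk a nearby subcurve of
$S$, its \emph{donor}. One scan along $S$ finds all donors, using $O(k)$
queries of level $\ell-1$ on hosts of size $O(\mu/k)$.
\item Assemble the graph of each donor in $W$. A donor consists of stored
blocks and at most two \emph{fringes}, so this takes at most $2k$ queries
of level $\ell-c$ in total.
\item Use the graph of each donor as a graph of its chunk, and concatenate.
\end{enumerate}
The query time per host edge therefore satisfies
\[
 q_\ell=\tO\bigl(q_{\ell-1}+k\,q_{\ell-c}+k^c\bigr).
\]
We lose a factor $k$ only once in every $c$ levels. With $c^2$ levels and
$k\approx n^{1/c^2}$, the time per edge is $n^{O(1/c)}$. The number of
levels is constant, and hence so is the approximation factor.

\section{Occurrence graphs}
\label{sec:graphs}

This section defines the answer to a query and shows how to construct,
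combine, and compress such answers.

\begin{definition}[Occurrence graph]
\label{def:graph}
Consider a directed graph in which some nodes are \emph{entrances} and some
are \emph{exits}, each labelled by a sample of $X$. The graph
\emph{reports} $(a,b)$ if it has a path from an entrance labelled $a$ to an
exit labelled $b$. It is a \emph{$(\rho,R)$-graph} for $Y$ in $X$ if
\begin{enumerate}
\item (\emph{completeness}) it reports $(\bar a,\bar b)$ for every
$\rho$-occurrence $[a,b]$ of $Y$, and
\item (\emph{soundness}) whenever it reports $(a,b)$, the interval $[a,b]$
is an $R$-occurrence of $Y$.
\end{enumerate}
Its \emph{size} is its number of nodes and arcs.
\end{definition}

\subsection{Constructing and combining graphs}

For short patterns, we use the free-space diagram directly.

\begin{lemma}[Direct construction]
\label{lem:base}
For $r\le\rho=O(r)$, a $(\rho,2\rho)$-graph for $Y$ in $X$ can be built in
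$\tO(|X||Y|)$ time.
\end{lemma}
\begin{proof}
The nodes are the pairs $(x,y)$ of samples of $X$ and $Y$ that have an
integer coordinate and satisfy $\|X(x)-Y(y)\|\le2\rho$. Add an arc from a
node to every other node that shares a cell with it and is at least as
large in both coordinates. The nodes $(x,0)$ are the entrances and the
nodes $(x,|Y|)$ are the exits, with label $x$. By (S2), each cell contains
$O(1)$ nodes, which gives the time bound.

A path from an entrance to an exit is a matching of cost at most $2\rho$,
so the graph is sound. For a $\rho$-occurrence $[a,b]$, take an optimal
matching with an integer coordinate in every pair, and replace each pair
$(x,y)$ by $(\bar x,\bar y)$. By (S1), the pairs keep their order and stay
in their cells, and the cost grows by at most $r\le\rho$. This gives a path
from $(\bar a,0)$ to $(\bar b,|Y|)$.
\end{proof}

Only this construction generates samples, by requesting the elements of $Z$
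in intervals of length $O(r)$. It does not need a floor function, because
$Z$ can be chosen on demand. Keep the chosen elements in a search tree,
starting with $0$. Before answering a request, greedily insert points of
the interval that are at least $r/2$ away from all chosen elements, until
none is left. This takes $O(1)$ insertions, and no later insertion falls in
that interval. Any maximal $r/2$-separated extension of the final set is a
valid $Z$ that agrees with all answers.

\begin{lemma}[Combining graphs]
\label{lem:combine}
Fix a host $X$.
\begin{enumerate}[label=(\alph*)]
\item If $Y$ is cut into $Y_1,\ldots,Y_t$, then $(\rho,R)$-graphs $G_j$ for
the $Y_j$ can be \emph{concatenated} into a $(\rho,R)$-graph for $Y$, in
time near-linear in their total size.
\item If $D(Y,U)\le\sigma$, then every $(\rho+\sigma,R)$-graph for $U$ is a
$(\rho,R+\sigma)$-graph for $Y$.
\end{enumerate}
\end{lemma}
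\begin{proof}
For (a), take disjoint copies of the graphs. For each $j<t$ and each exit
label $z$ of $G_j$, add a node with arcs from the exits of $G_j$ labelled
$z$ and to the entrances of $G_{j+1}$ labelled $z$. Keep the entrances of
$G_1$ and the exits of $G_t$. The result reports $(z_0,z_t)$ exactly when
there are $z_1,\ldots,z_{t-1}$ such that each $G_j$ reports
$(z_{j-1},z_j)$. Soundness follows from (F2). So does completeness, with
$z_j=\bar a_j$. Part (b) follows from (F1).
\end{proof}

\subsection{Compressing a graph}

Concatenation increases the size of a graph. Planarity lets us reduce it
again without changing $\rho$ or $R$.

\begin{lemma}[Crossing]
\label{lem:cross}
Let $a\le a'\le b'\le b$. If $[a,b]$ and $[a',b']$ are $R$-occurrences of
$Y$, then so are $[a,b']$ and $[a',b]$.
\end{lemma}
\begin{proof}
Draw the two matchings as monotone paths in the rectangle
$[a,b]\times[0,|Y|]$. The first joins two opposite corners and the second
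joins the bottom to the top, so they meet. In the discrete case they meet
at a grid point, since all steps are $(1,0)$, $(0,1)$, or $(1,1)$. Exchange
their parts after this point.
\end{proof}

\begin{lemma}[Compression]
\label{lem:compress}
For $R=O(r)$, a $(\rho,R)$-graph $G$ for $Y$ in $X$ can be replaced by one
of size $\tO(|X|)$, in time near-linear in $|X|$ and the size of $G$.
\end{lemma}
\begin{proof}
Let $I$ and $J$ be the sets of first and second coordinates of the pairs
reported by $G$. By soundness, these samples are within $R$ of the first
and last vertex of $Y$, respectively. Hence $|I|,|J|=O(|X|)$ by (S2). For
$b\in J$, let $\lo(b)$ and $\hi(b)$ be the least and greatest $a$ such that
$G$ reports $(a,b)$. To find $J$ and $\lo$, search $G$ from its entrances
in increasing order of label, never revisiting a node. The opposite order
gives $\hi$, and a backward search from the exits gives $I$.

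The new graph will report the pairs
\[
 \{(a,b)\in I\times J:\ \lo(b)\le a\le\hi(b)\}.
\]
Build a balanced binary tree whose leaves are entrances labelled by $I$ in
sorted order, and direct its arcs towards the root. For each $b\in J$, add
an exit labelled $b$, with arcs from the roots of $O(\log n)$ subtrees whose
leaves form $I\cap[\lo(b),\hi(b)]$.

Every pair reported by $G$ is still reported, so the new graph is complete.
Suppose that it reports $(a,b)$. Since $a\in I$, some $[a,b']$ is an
$R$-occurrence, and so are $[\lo(b),b]$ and $[\hi(b),b]$. If $b'\le b$,
then $[a,b']\subseteq[\lo(b),b]$. Otherwise $[\hi(b),b]\subseteq[a,b']$. In
both cases, Lemma~\ref{lem:cross} shows that $[a,b]$ is an $R$-occurrence.
\end{proof}

\section{The recursion}
\label{sec:recursion}

We now construct the index. Let $c\ge1$ be a fixed integer, let $n\ge2$
bound the size of the host, and put
\[
 L=c^2,\qquad k=\lceil n^{1/L}\rceil,\qquad q_\ell=k^{c+\ell/c},\qquad
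 A_\ell=\begin{cases}2,&\ell<c,\\ 5A_{\ell-1}A_{\ell-c},&\ell\ge c.\end{cases}
\]

\begin{theorem}[Recursion]
\label{thm:index}
Let $0\le\ell\le L$, let $|X|\le n$, and let $\rho\ge r$ satisfy
$A_\ell\rho\le A_Lr$. There are deterministic algorithms with the following
guarantees.
\begin{itemize}
\item $\Build_\ell(X,\rho)$ constructs an index on $X$ in
$\tO((|X|+k^\ell)\,k^cq_\ell)$ time.
\item Given this index and any pattern with $|Y|\le k^\ell$,
$\Query_\ell(X,Y)$ returns a $(\rho,A_\ell\rho)$-graph for $Y$ in $X$ of
size $\tO(|X|)$, in $\tO((|X|+k^\ell)\,q_\ell)$ time.
\end{itemize}
\end{theorem}

The condition on $\rho$ only serves to keep all radii $O(r)$. We first
define the windows, then give the two algorithms and prove the theorem.

\subsection{Windows and sketches}

An occurrence of a short pattern may contain many vertices of the host.
However, it contains few vertices of the simplification
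of~\cite{AHMW05}. The \emph{chord} of a curve is the single edge from its
first vertex to its last.

\begin{lemma}[Breakpoints]
\label{lem:break}
Given $X$ and $\rho$, one can find in $\tO(|X|)$ time integer
\emph{breakpoints} $0=v_0<\cdots<v_N=|X|$ such that
\begin{enumerate}[label=(B\arabic*)]
\item each $X[v_t,v_{t+1}]$ is within distance $2\rho$ of its chord, and
\item for every $\mu\ge1$, a $\rho$-occurrence of a pattern of size at most
$\mu$ contains at most $2\mu$ breakpoints.
\end{enumerate}
\end{lemma}
\begin{proof}
For integers $i<j$, call $[i,j]$ \emph{straight} if $X[i,j]$ is within
$2\rho$ of its chord. This can be tested in $O(j-i)$ time by (F4), and
$[i,i+1]$ is always straight. Given $v_t$, choose $v_{t+1}$ so that
$[v_t,v_{t+1}]$ is straight and either $v_{t+1}=|X|$ or $[v_t,v_{t+1}+1]$
is not straight. To find it, double the length until a test fails or the
end of $X$ is reached. After a failure, bisect between a straight and a
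non-straight length. This takes $O(\log n)$ tests, each of length at most
$2(v_{t+1}-v_t)$, and proves the time bound and (B1).

Suppose that $[i,j]$ lies in a $\rho$-occurrence of a single edge. By (F2),
$X[i,j]$ is within $\rho$ of a subcurve $e$ of that edge. The endpoints of
$e$ are within $\rho$ of $X(i)$ and $X(j)$, so $e$ is within $\rho$ of the
chord of $X[i,j]$ by (F3). Hence $[i,j]$ is straight. The occurrence
therefore cannot contain three breakpoints $v_t,v_{t+1},v_{t+2}$, since it
would then contain $[v_t,v_{t+1}+1]$. By (F2), a $\rho$-occurrence of a
pattern of size at most $\mu$ is a union of at most $\mu$ such occurrences,
which gives (B2).
\end{proof}

Given breakpoints satisfying (B1) and (B2), put $v_t=|X|$ for $t>N$. For an
integer $\mu\ge1$, the \emph{$\mu$-windows} of $X$ are the subcurves
\[
 X[v_{2\mu i},\,v_{2\mu(i+2)}],\qquad 0\le i<N/(2\mu).
\]
The \emph{sketch} of a window is the polygonal curve through its
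breakpoints. It has size at most $4\mu$, and it is within $2\rho$ of the
window by (B1) and (F2). There are at most $|X|/\mu+1$ windows, and each
edge of $X$ lies in at most two of them. Thus
\begin{equation}
 \sum_{W}(|W|+\mu)\le3(|X|+\mu),
 \label{eq:windows}
\end{equation}
where $W$ ranges over the $\mu$-windows.

\begin{lemma}[Windows]
\label{lem:window}
Let $[a,b]$ be a $\rho$-occurrence of a pattern $Y$ with $|Y|\le\mu$. Then
$[a,b]$ lies in the last $\mu$-window that starts at or before $a$, and $Y$
has a $3\rho$-occurrence in the sketch of this window.
\end{lemma}
\begin{proof}
Let $i$ be the index of the window. If $b>v_{2\mu(i+2)}$, then
$2\mu(i+2)<N$. So window $i+1$ exists and starts after $a$, and $[a,b]$
contains the $2\mu+1$ breakpoints $v_{2\mu(i+1)},\ldots,v_{2\mu(i+2)}$.
This contradicts (B2). The second claim follows from (F2) and (F1).
\end{proof}

The breakpoints inside a window $W$ satisfy (B1) and (B2) for the host $W$.
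We may therefore divide $W$ into smaller windows and apply
Lemma~\ref{lem:window} to them. Their sketches are subcurves of the sketch
of $W$.

\subsection{Preprocessing and queries}

For $\ell<c$, the index just stores $X$ and $\rho$, and a query applies
Lemmas~\ref{lem:base} and~\ref{lem:compress}. For $\ell\ge c$, put
\[
 \mu=k^\ell,\qquad h=k^{\ell-c},\qquad \sigma=3A_{\ell-1}\rho,
\]
and use Algorithms~\ref{alg:build} and~\ref{alg:query}. Each window has two
kinds of smaller indexes. Those on parts of its sketch find donors, and the
one on the window itself computes graphs for pieces of donors.

\begin{algorithm}[!htb]
\caption{$\Build_\ell(X,\rho)$ for $\ell\ge c$}
\label{alg:build}
\begin{algorithmic}[1]
\State Choose breakpoints of $X$ at radius $\rho$ \Comment{Lemma~\ref{lem:break}}
\For{each $\mu$-window $W$ of $X$, with sketch $S$}
 \State Let $S_0,S_1,\ldots$ be the sketches of the $(\mu/k)$-windows of $W$
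   \Comment{at most $2k$}
 \State Call $\Build_{\ell-1}(S_i,3\rho)$ for every $i$ \label{ln:small}
 \State Call $\Build_{\ell-c}(W,\rho+\sigma)$ \label{ln:window}
 \State Cut $S$ into \emph{blocks} of $h$ edges, the last possibly shorter
   \Comment{at most $4k^c$}
 \State Store the graph $\Query_{\ell-c}(W,B)$ for every block $B$ \label{ln:store}
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[!htb]
\caption{$\Query_\ell(X,Y)$ for $\ell\ge c$}
\label{alg:query}
\begin{algorithmic}[1]
\State Cut $Y$ into $t\le k$ \emph{chunks} $Y_1,\ldots,Y_t$ of size at most $\mu/k$
\For{each $\mu$-window $W$ of $X$}
 \State $i\gets0$
 \For{$j=1,\ldots,t$}
  \State Increase $i$ as long as $S_i$ exists and $\Query_{\ell-1}(S_i,Y_j)$
    reports no pair \label{ln:scan}
  \State If $S_i$ does not exist, discard $W$ and go to the next window
  \State Take any reported pair $(a,b)$, and let the \emph{donor} be $U_j=S_i[a,b]$
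  \State Cut $U_j$ at block boundaries; its first and last pieces are its \emph{fringes}
  \State Compute $\Query_{\ell-c}(W,F)$ for each fringe $F$ \label{ln:fringe}
  \State Concatenate the fringe graphs and the stored graphs of the other pieces into $G_j$
 \EndFor
 \State Concatenate $G_1,\ldots,G_t$ into $G_W$
\EndFor
\State \Return the compressed disjoint union of the $G_W$, over all windows not discarded
\end{algorithmic}
\end{algorithm}

\subsection{Completing the recursion}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
We use induction on $\ell$. For $\ell<c$, we have $A_\ell=2$ and
$k^\ell\le q_\ell$, so Lemmas~\ref{lem:base} and~\ref{lem:compress}
suffice. Let $\ell\ge c$. Since every $A_j\ge2$,
\begin{equation}
 A_{\ell-c}(\rho+\sigma)+\sigma
 =(A_{\ell-c}+3A_{\ell-1}A_{\ell-c}+3A_{\ell-1})\rho\le A_\ell\rho.
 \label{eq:factor}
\end{equation}
In particular, the radii of the recursive calls satisfy the hypothesis of
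the theorem. Their hosts are no larger than $X$.

\emph{Soundness.}
Consider a window $W$ that is not discarded. The index on $S_i$ has radius
$3\rho$, so its soundness gives $D(U_j,Y_j)\le\sigma$. Each piece of $U_j$
is a block or part of one, and thus has size at most $h$. By induction and
Lemma~\ref{lem:combine}(a), $G_j$ is a
$(\rho+\sigma,A_{\ell-c}(\rho+\sigma))$-graph for $U_j$ in $W$. By
Lemma~\ref{lem:combine}(b) and~\eqref{eq:factor}, it is also a
$(\rho,A_\ell\rho)$-graph for $Y_j$ in $W$. Hence
\begin{equation}
 G_W\text{ is a $(\rho,A_\ell\rho)$-graph for $Y$ in $W$.}
 \label{eq:GW}
\end{equation}
This argument treats each donor separately, so the donors need not fit
together in any way. Samples and occurrences in $W$ are also samples and
occurrences in $X$. The union of the $G_W$ is therefore sound.

\emph{Completeness.}
Let $[a,b]$ be a $\rho$-occurrence of $Y$. It lies in some $\mu$-window $W$
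by Lemma~\ref{lem:window}. By~\eqref{eq:GW}, it suffices to show that $W$
is not discarded. Use (F2) to cut $[a,b]$ into $\rho$-occurrences
$[a_{j-1},a_j]$ of the chunks. Let $i_j$ be the index of the last
$(\mu/k)$-window of $W$ that starts at or before $a_{j-1}$, so that
$i_1\le\cdots\le i_t$. By Lemma~\ref{lem:window}, $Y_j$ has a
$3\rho$-occurrence in $S_{i_j}$, and hence $\Query_{\ell-1}(S_{i_j},Y_j)$
reports a pair. If the scan for $Y_j$ starts with $i\le i_j$, it therefore
stops with $i\le i_j$. Since it starts at $i=0$, induction on $j$ shows
that every chunk receives a donor.

Thus the union is a $(\rho,A_\ell\rho)$-graph for $Y$ in $X$. By
Lemma~\ref{lem:compress}, so is the returned graph, and its size is
$\tO(|X|)$.

\emph{Query time.}
Fix a window $W$. Each query in line~\ref{ln:scan} either finds a donor or
increases $i$. There are thus at most $3k$ of them, each on a host of size
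at most $4\mu/k$. Line~\ref{ln:fringe} makes at most $2k$ queries in total.
A donor has size at most $4\mu/k$, so it has $O(k^{c-1})$ pieces. Hence
$G_W$ is assembled from $O(k^c)$ graphs of size $\tO(|W|)$. The time spent
on $W$, including its share of the compression, is
\[
 \tO\bigl(\mu\,q_{\ell-1}+k(|W|+h)\,q_{\ell-c}+k^c|W|\bigr)
 =\tO\bigl((|W|+\mu)\,q_\ell\bigr),
\]
because $q_{\ell-1}\le q_\ell$, $kq_{\ell-c}=q_\ell$, and $k^c\le q_\ell$.
Summing with~\eqref{eq:windows} gives the query bound.

\emph{Preprocessing time.}
The breakpoints take $\tO(|X|)$ time. For a window $W$,
line~\ref{ln:small} takes $\tO(\mu\,k^cq_{\ell-1})$ time.
Lines~\ref{ln:window} and~\ref{ln:store} each take
$\tO((|W|+h)\,k^cq_{\ell-c})$ time. Both bounds are
$\tO((|W|+\mu)\,k^cq_\ell)$, and we sum with~\eqref{eq:windows} again.

Each level multiplies the hidden factors by a polylogarithm. There are at
most $c^2$ levels, so these factors remain polylogarithmic.
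\end{proof}

\section{Proof of the main theorem}
\label{sec:main}

\subsection{Evaluating the parameters}

The top level of the index handles every pattern of size at most $n$.

\begin{lemma}[Top level]
\label{lem:top}
Let $A=A_L$, which depends only on $c$. Then $A\le10^{(c+1)^c}$. Given
$r>0$ and curves $X,Y$ of size at most $n$, an $(r,Ar)$-graph for $Y$ in
$X$ can be computed in $\tO(n^{1+3/c})$ time.
\end{lemma}
\begin{proof}
Apply Theorem~\ref{thm:index} with $\ell=L$ and $\rho=r$. We have
$n\le k^L\le2^Ln$ and $k^cq_L=k^{3c}=O(n^{3/c})$, which gives the time
bound.

Put $E_\ell=\log_{10}(5A_\ell)$. Then $E_\ell=1$ for $\ell<c$, and
$E_\ell=E_{\ell-1}+E_{\ell-c}$ otherwise. This sequence is nondecreasing,
so for $j\ge1$,
\[
 E_{(j+1)c}=E_{jc}+\sum_{i=1}^{c}E_{(j-1)c+i}\le(c+1)E_{jc}.
\]
Since $E_c=2\le c+1$, we obtain $E_L\le(c+1)^c$.
\end{proof}

\subsection{The approximation algorithm}

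It remains to choose the threshold. A coarse estimate of the distance
leaves only $O(\log n)$ values to try.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c=\lceil5/\eps\rceil$ and $D_*=D(P,Q)$, and assume $n\ge2$.
Lemma~\ref{lem:seed} gives in linear time a number $u$ with
$D_*\le u\le(4n+1)D_*$. If $u=0$, return $0$. Otherwise, consider the
thresholds $r=u/2^j$ for $0\le j\le\lceil\log_2(4n+1)\rceil$. One of them
lies in $[D_*,2D_*]$.

For each threshold $r$, compute an $(r,Ar)$-graph for $Q$ in $P$, and
\emph{accept} $r$ if the graph reports $(0,|P|)$. Since $0$ and $|P|$ are
samples, completeness shows that every $r\ge D_*$ is accepted. By
soundness, every accepted $r$ satisfies $D_*\le Ar$. Return
$\widehat D=Ar$ for the least accepted $r$. Then
$D_*\le\widehat D\le2AD_*\le f(1/\eps)D_*$. By Lemma~\ref{lem:top}, the
total time is $\tO(n^{1+3/c})=O(n^{1+\eps})$.
\end{proof}

Although the index stores no matchings, we can recover one afterwards. The
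larger factor still has the form $\exp(\exp(O(\eps^{-1}\log(2/\eps))))$ for
$\eps\le1$.

\begin{corollary}[Reporting a matching]
\label{cor:matching}
A matching of $P$ and $Q$ of cost at most $A^c\widehat D$ can be computed
in $O(n^{1+\eps})$ time.
\end{corollary}
\begin{proof}
If $\widehat D=0$, use the matching from Lemma~\ref{lem:seed}. Otherwise,
let $g=\lceil n^{1/c}\rceil$. Given curves with $D(X,Y)\le\rho$, cut $Y$
into at most $g$ chunks of size at most $\lceil|Y|/g\rceil$. Compute their
$(\rho,A\rho)$-graphs in $X$ by Lemma~\ref{lem:top}, with $|X|+|Y|$ in
place of $n$, and concatenate them. The result reports $(0,|X|)$. The
labels along a corresponding path cut $X$ into pieces that are within
$A\rho$ of their chunks.

Start with $(P,Q)$ and $\rho=\widehat D$, and refine all current pairs in
this way for $c$ rounds. The pairs in a round have total size $O(n)$, so
the round takes $\tO(g\,n^{1+3/c})=\tO(n^{1+4/c})$ time. At the end, every
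chunk is a single edge within $A^c\widehat D$ of its piece of $P$. Match
these pairs by (F4) and concatenate the matchings.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Near-linear-time constant approximation of both Fr\'echet distances follows
from one recursion on sparse occurrence graphs. We have not improved the
doubly exponential dependence on $1/\eps$. In our proof, it comes from the
product $A_{\ell-1}A_{\ell-c}$ in~\eqref{eq:factor}: the error of a donor
enters the radius at which its graph is computed. The questions
of~\cite{HWZ26} about a smaller factor and about
$n\operatorname{polylog}n$ time are not resolved here.

\section*{AI methodology}

The argument and the text were produced by an AI model, starting
from~\cite{HWZ26}. The algorithm has not been implemented, and the proofs
have not been formally verified.

\appendix

\section{A coarse estimate}
\label{sec:seed}

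The following estimate is from~\cite[Appendix~A]{HWZ26}. We include a
proof that treats both distances together.

\begin{lemma}[Coarse estimate]
\label{lem:seed}
For curves $P,Q$ of size at most $n$ at distance $D_*=D(P,Q)$, a matching
of cost $u\le(4n+1)D_*$ can be found in $O(n)$ time.
\end{lemma}
\begin{proof}
Contract all edges of length zero. They can be restored in the final
matching by letting the other curve wait. If a curve becomes a point, match
it to all vertices of the other curve, which is optimal. Otherwise, let
$\lambda_P(x)$ and $\lambda_Q(y)$ be the arclengths of $P[0,x]$ and
$Q[0,y]$. Both functions are strictly increasing.

Fix an optimal matching, and let $(x,y')$ be one of its pairs. The curve
$P[0,x]$ has at most $n$ edges, and the matching assigns consecutive parts
of $Q[0,y']$ to them. Each edge is at most $2D_*$ longer than its part.
Summing, and then exchanging the roles of the curves, gives
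\begin{equation}
 |\lambda_P(x)-\lambda_Q(y')|\le2nD_*.
 \label{eq:arc}
\end{equation}

Merge the arclengths of the vertices of both curves into one sorted list.
For each value $s$ in the list, pair the position of $P$ and the position
of $Q$ whose arclengths are nearest to $s$, preferring the earlier position
in a tie. These pairs are nondecreasing, and every vertex of either curve
occurs in them. Consecutive pairs thus share a cell, and we obtain a
matching in $O(n)$ time.

Consider one of its pairs $(x,y)$. By symmetry, assume that it was created
for $s=\lambda_P(x)$, where $x$ is a vertex. Let $y'$ be a partner of $x$
in the optimal matching. By~\eqref{eq:arc} and the choice of $y$, both
$\lambda_Q(y')$ and $\lambda_Q(y)$ are within $2nD_*$ of $s$. Hence
\[
 \|P(x)-Q(y)\|\le\|P(x)-Q(y')\|+|\lambda_Q(y')-\lambda_Q(y)|
 \le(4n+1)D_*.\qedhere
\]
\end{proof}

\end{document}
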